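\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}

\title{One Edge per Hyperedge: A Short Proof of Nearly Space-Optimal\\ Sparsification in Insertion-Only Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

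\begin{document}
\maketitle

\begin{abstract}
We revisit spectral sparsification of a hypergraph with $n$ vertices, $m$ hyperedges, and rank $r$ that arrives in an insertion-only stream. Cohen-Addad, Woodruff, Xie, and Zhou showed that a $(1+\eps)$-sparsifier can be computed in $\frac{rn}{\eps^2}\log^2 n\log r\cdot\poly(\log\log m)$ bits of space, and in $\frac{n}{\eps^2}\log n\cdot\poly(\log\log n)$ bits for graphs. We give a short proof of both bounds. It uses a single five-line sampler, which represents each hyperedge by its pair of vertices of largest effective resistance. This rule replaces both of the online hypergraph algorithms in the original proof. It also attains the hypergraph bound with polynomial update time, where the original proof needs exponential time or extra $\log r$ factors.
\end{abstract}

\section{Introduction}
Many computations on a graph depend only on its cuts or on its Laplacian quadratic form. A \emph{spectral sparsifier} is a small reweighted subgraph that approximately preserves both, and can therefore stand in for the input when one partitions the graph or solves a linear system on it \cite{SS11}. Soma and Yoshida \cite{SY19} extended the notion to hypergraphs. In the offline setting, $O(n/\eps^2)$ edges suffice for graphs \cite{BSS12}. After the work of \cite{BST19,KKTY21}, it was shown in \cite{JLS23,Lee23} that $O(\frac{n}{\eps^2}\log n\log r)$ hyperedges suffice for hypergraphs of rank $r$.

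\paragraph{Data streams.}
When the hyperedges arrive one at a time, the classical merge-and-reduce technique \cite{BS80} loses $\polylog(m)$ factors over these bounds. This is a serious loss, since $m$ can be exponential in $n$. Cohen-Addad, Woodruff, Xie, and Zhou \cite{CWXZ26} reduced it to $\poly(\log\log m)$ by first thinning the stream with an online sampler. Most of their proof goes into building two such samplers and fitting them into memory. This leads to the question:
\begin{center}
\emph{Is there one elementary sampling rule that gives all of these space bounds?}
\end{center}

\subsection{Our Contributions}
We answer this question with Algorithm~\ref{alg:sampler}. The conventions for space and time are stated in Section~\ref{sec:prelim}.

\paragraph{Graph sparsification.}
Our first statement is Theorem~1.1 of \cite{CWXZ26}.

\begin{theorem}[Streaming graph sparsification]\label{thm:graph}
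For an insertion-only stream of $\poly(n)$ edges on $n$ vertices, a $(1+\eps)$-spectral sparsifier can be computed with probability $1-\frac{1}{\poly(n)}$ and $\poly(n)$ update time, while storing $\frac{n}{\eps^2}\poly(\log\log n)$ edges, which take $\frac{n}{\eps^2}\log n\cdot\poly(\log\log n)$ bits.
\end{theorem}

\paragraph{Hypergraph sparsification.}
The main result is the following.

\begin{theorem}[Streaming hypergraph sparsification]\label{thm:hyper}
For an insertion-only stream of $m$ hyperedges of rank $r$ on $n$ vertices, a $(1+\eps)$-spectral sparsifier can be computed while storing $\frac{n}{\eps^2}\log n\log r\cdot\poly(\log\log m)$ hyperedges, which take $\frac{rn}{\eps^2}\log^2 n\log r\cdot\poly(\log\log m)$ bits. Each of the following guarantees can be achieved:
\begin{enumerate}
\item[(a)] success probability $1-\frac{1}{\poly(m)}$ and exponential update time;
\item[(b)] success probability $1-\frac{1}{\poly(n)}$ and worst-case update time $\poly(n)$;
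\item[(c)] success probability $1-\frac{1}{\poly(m)}$ and amortized update time $\poly(n)$.
\end{enumerate}
In (a), the failure probability can be made any $\delta>0$ by replacing $m$ with $m/\delta$ in the space bound.
\end{theorem}

Part (a) contains the second statement of Theorem~1.3 of \cite{CWXZ26}, as well as their Theorem~1.4. Parts (b) and (c) correspond to the first statement of their Theorem~1.3, with $\log r$ in place of $\poly(\log r)$. See Figure~\ref{fig:results}.

That first statement needs a comment. Its proof in \cite{CWXZ26} runs the offline algorithm of \cite{JLS23} on blocks of $\poly(n)$ hyperedges, and counts the failure probability of each run as $1/\poly(m)$. The published guarantee is $1/\poly(n)$. If one grants the stronger guarantee, then our Theorem~\ref{thm:reduction} immediately gives failure probability $1/\poly(m)$ with worst-case update time $\poly(n)$. Without it, we obtain this combination when $m\le\poly(n)$, by (b). \emph{For superpolynomial $m$ we obtain it only with amortized update time}, by (c). The amplification of the offline algorithm needed for (c) is in Appendix~\ref{app:amplify}. It has no counterpart in \cite{CWXZ26}, and nothing else depends on it.

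\begin{figure}[!htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
{\bf Setting} & {\bf Reference} & {\bf Hyperedges} & {\bf Time}\\\hline\hline
Offline & \cite{JLS23,Lee23} & $O(\frac{n}{\eps^2}\log n\log r)$ & polynomial\\\hline
Streaming & \cite{CWXZ26} & $\frac{n}{\eps^2}\log n\cdot\poly(\log r,\log\log m)$ & polynomial\\\hline
Streaming & \cite{CWXZ26} & $\frac{n}{\eps^2}\log n\log r\cdot\poly(\log\log m)$ & exponential\\\hline
Streaming & Theorem~\ref{thm:hyper} & $\frac{n}{\eps^2}\log n\log r\cdot\poly(\log\log m)$ & polynomial\\\hline
\end{tabular}
\caption{Bounds for hypergraph sparsification. In the streaming rows, time is per update.}
\label{fig:results}
\end{figure}

\paragraph{What is simpler.}
Hyperedges are sampled according to effective resistances in an auxiliary graph, which is formed by distributing the weight of each hyperedge over its pairs. The first sampler of \cite{CWXZ26} balances this distribution by a weight-shifting process, whose termination is proved with a spanning-tree potential. Since that process is not known to be fast, a second sampler uses the whole clique, loses $\poly(r)$, and is analyzed through the chaining bound of \cite{BST19}. Both are then modified to reduce their working memory.

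We put all of the weight on the one pair whose resistance is currently largest. The importance of a hyperedge then equals the online leverage score of a single ordinary edge, so the importances sum to the logarithm of a determinant. Balancing, the second sampler, and the separate treatment of working memory all disappear. The graph algorithm is the same algorithm with its last line deleted. Apart from textbook facts, we cite only offline results of \cite{BSS12,JLS23}, on which \cite{CWXZ26} also relies.

\subsection{Related Work}
\paragraph{Streaming algorithms.}
Placing an online sampler in front of merge-and-reduce is due to \cite{CWZ23}. We keep two further ideas from \cite{CWXZ26}: the auxiliary graph is stored by merge-and-reduce and read back to set the probabilities, and it is sampled with its own coins.

\paragraph{Online algorithms.}
Online leverage scores and their determinant bound come from \cite{CMP20}. Soma, Tung, and Yoshida \cite{STY24} brought them to hypergraphs, distributing each weight by a log-determinant optimization. A spanner-based sampler appears in \cite{KLP25}. Our greedy choice is the largest-variance rule of sequential experimental design \cite{Wyn70}. It is admissible here because the sampling theorem of \cite{JLS23} does not require balanced weights.

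\paragraph{Adaptive streams.}
Our chosen pairs depend on earlier coins, as do the balanced weights of \cite{CWXZ26}. Goranci, Kyng, Probst Gutenberg, Zhao, and Z\"ocklein \cite{GKPZZ26} proved that online row sampling tolerates such dependence. Lemma~\ref{lem:good} is a version of their result. We prove it directly, using their idea of renormalizing a trace-exponential potential at an additive cost of $n$ per step.

\paragraph{Offline algorithms.}
Liu and Zhang \cite{LZ26} recently removed the factor $\log r$ from the offline bound, and noted that this carries over to \cite{CWXZ26}. Theorem~\ref{thm:reduction} likewise accepts any offline algorithm.

\section{Preliminaries}\label{sec:prelim}
The stream consists of hyperedges $e_1,\dots,e_m\subseteq[n]$ with $2\le|e_t|\le r$ and integer weights $1\le w_t\le U=\poly(n)$. It is fixed in advance, and $m$ is known. We assume $m\ge n$, as otherwise the stream can be stored. Running times assume that $1/\eps$ and $\log m$ are at most $\poly(n)$, and bit counts assume $1/\eps\le\poly(n,\log m)$. As in the accounting of \cite{CWXZ26}, space measures the stored edges and hyperedges. It does not include scratch space used within one update by a linear solve or an offline algorithm.

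For $\eps\in(0,\frac14]$ and $\delta\in(0,\frac12]$ we set
\[
N=mnU/\delta,\qquad \ell=\ln N,\qquad \lambda=n^{-2}.
\]

\paragraph{Hypergraphs.}
For a hyperedge $e$ and $x\in\R^n$, let $q_e(x)=\max_{u,v\in e}(x_u-x_v)^2$.

\begin{definition}[Energy and spectral sparsifier]
The energy of a weighted hypergraph $H$ is $Q_H(x)=\sum_{e\in H}w(e)q_e(x)$. A reweighted subhypergraph $\wt H$ is a $(1+\eps)$-spectral sparsifier of $H$ if $|Q_{\wt H}(x)-Q_H(x)|\le\eps\, Q_H(x)$ for all $x\in\R^n$.
\end{definition}

We add $\lambda I$ to every Laplacian to make it invertible. The next fact shows that this is harmless.

\begin{fact}\label{fact:ridge}
Suppose that the weights of $H$ are at least $1$, and that a reweighted subhypergraph $\wt H$ satisfies $|Q_{\wt H}(x)-Q_H(x)|\le\eps\,(Q_H(x)+\lambda\|x\|_2^2)$ for all $x$. Then $\wt H$ is a $(1+2\eps)$-spectral sparsifier of $H$.
\end{fact}
\begin{proof}
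Shifting $x$ by a constant on a connected component of $H$ changes neither energy, so assume that $x$ vanishes at some vertex of each component. Every vertex $v$ is joined to such a vertex by a path of fewer than $n$ distinct hyperedges. By Cauchy--Schwarz, $x_v^2\le nQ_H(x)$, and so $\lambda\|x\|_2^2\le Q_H(x)$.
\end{proof}

\paragraph{Graph Laplacian.}
Let $\chi_v$ be the $v$-th standard basis vector. For a pair $f=\{u,v\}$ with $u<v$, let $b_f=\chi_u-\chi_v$. A graph $G$ has Laplacian $L_G=\sum_{f\in G}w(f)b_fb_f^\top$, so that $Q_G(x)=x^\top L_Gx$. The quantity $b_f^\top(\lambda I+L_G)^{-1}b_f$ is the regularized effective resistance of $f$.

\paragraph{Online leverage scores.}
The following standard bound (see \cite{CMP20}) holds for every sequence of vectors, however it was chosen.

\begin{lemma}[Sum of online leverage scores]\label{lem:det}
Let $a_1,\dots,a_m\in\R^n$ satisfy $\|a_t\|_2^2\le2U$, and let $W_t=\lambda I+\sum_{j\le t}a_ja_j^\top$. Then $\sum_{t=1}^m\min\{1,a_t^\top W_{t-1}^{-1}a_t\}\le6n\ell$.
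\end{lemma}
\begin{proof}
We have $\det W_t=(1+a_t^\top W_{t-1}^{-1}a_t)\det W_{t-1}$, and $\min\{1,y\}\le2\ln(1+y)$ for $y\ge0$. So the sum is at most $2\ln(\det W_m/\det W_0)\le2n\ln(1+2mU/\lambda)\le6n\ell$.
\end{proof}

\paragraph{Independent sampling.}
We use the offline sampling theorem of Jambulapati, Liu, and Sidford.

\begin{theorem}[{\cite[Definition 1.1 and Theorem 10]{JLS23}}]\label{thm:jls}
There is a constant $C_0$ with the following property. Let $S_1,\dots,S_k$ be sets of vectors in $\R^n$, with at most $g\ge2$ vectors in each and at most $T$ in total, and let $F(x)=\sum_i\max_{a\in S_i}\langle a,x\rangle^2$. Let $z_i$ be any probability distribution on $S_i$, and suppose that $W=\sum_i\sum_{a\in S_i}z_i(a)aa^\top$ is invertible. Keep the $i$-th term of $F$ independently with probability
\[
p_i\ge\min\Big\{1,\ C_0\,\eps^{-2}\log T\log g\cdot\max_{a\in S_i}a^\top W^{-1}a\Big\},
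\]
and multiply it by $1/p_i$ if it is kept. With probability at least $1-1/T$, the resulting sum lies in $(1\pm\eps)F(x)$ for all $x$.
\end{theorem}
Here $T$ may be any upper bound on the number of vectors, since the instance can be padded with zero vectors.

\section{Online Hypergraph Spectral Sparsifier}\label{sec:online}
Our sampler produces two weighted substreams, a graph $\wt G$ and a hypergraph $\wt H$. It reads $\wt G$ only through a graph $\wh G$. In this section we assume that $\wh G$ is a deterministic function of the insertions into $\wt G$, and is always a $(1+\eps)$-spectral sparsifier of $\wt G$. Section~\ref{sec:stream} maintains such a $\wh G$ in small space.

\begin{algorithm}[!htb]
\caption{Farthest-pair sampling, with $\rho=C\eps^{-2}\ell^2$ for a large constant $C$}\label{alg:sampler}
\begin{algorithmic}[1]
\Statex {\bf On arrival of} $e_t$ with weight $w_t$:
\State $K_{t-1}\gets\lambda I+L_{\wh G}$
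\State Let $f_t$ be the first pair $f\subseteq e_t$ that maximizes $b_f^\top K_{t-1}^{-1}b_f$, and let $a_t\gets\sqrt{w_t}\,b_{f_t}$
\State $p_t\gets\min\{1,\ 2\rho\cdot a_t^\top K_{t-1}^{-1}a_t\}$
\State With probability $p_t$, insert $f_t$ into $\wt G$ with weight $w_t/p_t$\label{line:graph}
\State Independently, with probability $p_t$, insert $e_t$ into $\wt H$ with weight $w_t/p_t$\label{line:hyper}
\end{algorithmic}
\end{algorithm}

Let $G$ be the graph of all the pairs $f_t$, with weights $w_t$. Let $\xi_t=1/p_t$ if line~\ref{line:graph} inserts $f_t$, and $\xi_t=0$ otherwise. The regularized Laplacians of $G$ and $\wt G$ after $t$ updates are
\[
W_t=\lambda I+\sum_{j\le t}a_ja_j^\top,\qquad \wt W_t=\lambda I+\sum_{j\le t}\xi_ja_ja_j^\top.
\]
Call time $t$ \emph{good} if $(1-\eps)W_t\preceq\wt W_t\preceq(1+\eps)W_t$. Time $0$ is good. If time $t-1$ is good, then $\frac12W_{t-1}\preceq K_{t-1}\preceq2W_{t-1}$, because $\eps\le\frac14$. The choice of $f_t$ then gives
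\begin{equation}\label{eq:key}
\min\Big\{1,\ \rho\, w_t\max_{f\subseteq e_t}b_f^\top W_{t-1}^{-1}b_f\Big\}\ \le\ p_t\ \le\ 4\rho\min\big\{1,\ a_t^\top W_{t-1}^{-1}a_t\big\}.
\end{equation}
The lower bound covers every pair in $e_t$ and yields correctness. The upper bound involves only the pair $f_t$ and yields the sample size. We first show that both are available at every step.

\begin{lemma}\label{lem:good}
With probability at least $1-\delta/4$, all times are good.
\end{lemma}
\begin{proof}
Fix a sign $s\in\{\pm1\}$, and define
\[
\theta=\frac{\eps\rho}{2},\qquad Y_t=s(\xi_t-1)-\frac\eps2,\qquad D_t=\sum_{j\le t}Y_ja_ja_j^\top,\qquad \Phi_t=\tr\exp\big(\theta W_t^{-1/2}D_tW_t^{-1/2}\big).
\]
Note that $D_t\succeq s(\wt W_t-W_t)-\frac\eps2W_t$. So if time $t$ is not good, then $\Phi_t\ge e^{\theta\eps/2}$ for one of the two signs.

Condition on $\xi_1,\dots,\xi_{t-1}$, which determine $a_t$, $p_t$, and $W_t$, and suppose that time $t-1$ is good. We claim that $\E\,\Phi_t\le\Phi_{t-1}+n$. Put $y=W_t^{-1/2}a_t$ and $\beta=\theta\|y\|_2^2$. We first check that $\E\,e^{\beta Y_t}\le1$. This is clear if $p_t=1$. Otherwise, \eqref{eq:key} and $W_t\succeq W_{t-1}$ give $p_t\ge\rho\|y\|_2^2$, that is, $\beta/p_t\le\eps/2$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
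\[
\E\,e^{s\beta(\xi_t-1)}\le1+\beta^2/p_t\le e^{\beta\eps/2},
\]
as required. The matrix $\exp(\theta Y_tyy^\top)$ has eigenvalue $e^{\beta Y_t}$ on $y$ and is the identity on $y^\perp$, so its expectation is $\preceq I$. Let $M=\theta W_t^{-1/2}D_{t-1}W_t^{-1/2}$. The Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$ gives
\[
\E\,\Phi_t=\E\tr\exp(M+\theta Y_tyy^\top)\le\tr e^M.
\]
By Courant--Fischer, the $k$-th largest eigenvalue of $M$ is
\[
\max_{\dim S=k}\ \min_{0\ne x\in S}\ \frac{\theta\,x^\top D_{t-1}x}{x^\top W_tx}.
\]
If this is positive, it can only grow when $W_t$ is replaced by $W_{t-1}\preceq W_t$. If it is not, it contributes at most $1$ to $\tr e^M$. Hence $\tr e^M\le\Phi_{t-1}+n$, which proves the claim.

Let $J_t$ be the indicator that all times before $t$ are good. Since $J_t\le J_{t-1}$ and $\Phi_0=n$, the claim gives $\E[J_t\Phi_t]\le n(t+1)$ by induction. By Markov's inequality for each sign, $t$ is the first time that is not good with probability at most $2n(t+1)e^{-\eps^2\rho/4}$. As $\eps^2\rho=C\ell^2$, the sum over $t\le m$ is at most $\delta/4$.
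\end{proof}

Next we show that $\wt H$ is a sparsifier. This is where the second set of coins is used.

\begin{lemma}\label{lem:correct}
Fix any outcome of the coins in line~\ref{line:graph} for which all times are good. With probability at least $1-\delta/4$, the final $\wt H$ is a $(1+2\eps)$-spectral sparsifier of the input $H$.
\end{lemma}
\begin{proof}
All $a_t$ and $p_t$ are now fixed, so line~\ref{line:hyper} samples the hyperedges independently. Apply Theorem~\ref{thm:jls} with $T=g=N^2$ to the sets $S_t=\{\sqrt{w_t}\,b_f:f\subseteq e_t\}$, where $z_t$ is the point mass at $a_t$, together with the $n$ singletons $\{\sqrt\lambda\,\chi_v\}$, which are kept with probability $1$. Then $F(x)=Q_H(x)+\lambda\|x\|_2^2$ and $W=W_m$. Since $W_m\succeq W_{t-1}$, the lower bound in \eqref{eq:key} implies the required condition on $p_t$. The failure probability is at most $N^{-2}\le\delta/4$, and Fact~\ref{fact:ridge} finishes the proof.
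\end{proof}

It remains to bound the lengths of the two substreams.

\begin{lemma}\label{lem:count}
Let $P=24\rho n\ell$. The probability that all times are good, but $\wt G$ or $\wt H$ receives more than $3P$ insertions, is at most $\delta/4$.
\end{lemma}
\begin{proof}
If all times are good, then $\sum_tp_t\le P$ by \eqref{eq:key} and Lemma~\ref{lem:det}. Let $Z$ count the insertions into one of the substreams. Then $\E[2^Ze^{-\sum_tp_t}]\le1$, because, given the past, step $t$ contributes a factor of expectation $(1+p_t)e^{-p_t}\le1$. By Markov's inequality, the probability that $Z>3P$ and $\sum_tp_t\le P$ is at most $(e/8)^P\le\delta/8$.
\end{proof}

When time $m$ is good, Fact~\ref{fact:ridge} also applies to $\wt G$ and $G$. The three lemmas therefore give the following.

\begin{theorem}[Online sampling]\label{thm:online}
With probability at least $1-\delta$, Algorithm~\ref{alg:sampler} makes $O(n\ell^3/\eps^2)$ insertions, and $\wt G$ and $\wt H$ are $(1+2\eps)$-spectral sparsifiers of $G$ and $H$, respectively.
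\end{theorem}

\section{Streaming Model}\label{sec:stream}
We now store each substream by merge-and-reduce \cite{BS80}. For $\sigma\ge1$, call an offline algorithm a \emph{$(\sigma,\gamma)$-reducer} if it does the following with probability at least $1-\gamma$: given $\eta\in(0,1)$ and a hypergraph of rank at most $r$ with at most $2\sigma n/\eta^2$ hyperedges, it returns a $(1+\eta)$-spectral sparsifier with at most $\sigma n/\eta^2$ hyperedges.

Inserted hyperedges collect in a buffer. When the buffer holds $B=\lceil n/\eps^2\rceil$ of them, it is emptied into a block of level $0$. Whenever there are two blocks of level $i-1$, we apply the reducer to their union with accuracy $\eta_i=\eps/(4i^2)$, and replace them by the result, a block of level $i$. This schedule of accuracies, as in \cite{HM04}, makes correctness independent of the number of insertions. The \emph{content} of the structure is the union of the buffer and the blocks.

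\begin{lemma}[Merge-and-reduce]\label{lem:mr}
As long as no call to the reducer fails, the content is a $(1+\eps)$-spectral sparsifier of the inserted hypergraph. During the first $kB$ insertions, where $k\ge2$, there are at most $k$ calls, at most $\log_2k$ of them per insertion, and $O(\sigma n\eps^{-2}\log^5k)$ hyperedges are stored.
\end{lemma}
\begin{proof}
Energy is additive under unions. So a block of level $i$ approximates the energy of the hyperedges it replaces within factors $\prod_{j\le i}(1\pm\eta_j)$, which lie in $1\pm\eps$ because $\sum_j\eta_j\le\eps/2$. It replaces $2^iB$ insertions, so $i\le\log_2k$. Each call lowers the number of blocks by one. Finally, a level $i\ge1$ never holds more than two blocks, each of size at most $\sigma n/\eta_i^2=16\sigma ni^4/\eps^2$.
\end{proof}

\subsection{Graph Spectral Sparsifier}
For graphs there is an $(O(1),0)$-reducer.

\begin{theorem}[Offline graph sparsification \cite{BSS12}]\label{thm:bss}
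A deterministic polynomial-time algorithm computes a $(1+\eta)$-spectral sparsifier with $O(n/\eta^2)$ edges for any weighted graph on $n$ vertices.
\end{theorem}

We feed $\wt G$ to merge-and-reduce with this reducer, and let $\wh G$ be the content. By Lemma~\ref{lem:mr}, $\wh G$ always satisfies the assumption of Section~\ref{sec:online}. In the event of Theorem~\ref{thm:online} we may take $k=O(\ell^3)$, so $\wh G$ has $O(n\eps^{-2}\log^5\ell)$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
When the input is a graph, $f_t=e_t$, so $G$ is the input. Omit line~\ref{line:hyper} and output $\wh G$. By Theorem~\ref{thm:online} and Lemma~\ref{lem:mr}, it is a $(1+4\eps)$-spectral sparsifier of $G$. Take $\delta=1/\poly(n)$, so that $\ell=O(\log n)$, and rescale $\eps$. An update costs one matrix inversion and $O(\log\ell)$ calls to the reducer. The bit count is in Remark~\ref{rem:bits}.
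\end{proof}

\subsection{Hypergraph Spectral Sparsifier}
For hypergraphs we also feed $\wt H$ to a second merge-and-reduce structure, and output its content.

\begin{theorem}[From offline to streaming]\label{thm:reduction}
Given a $(\sigma,\gamma)$-reducer $\calA$, there is a streaming algorithm that stores $O(\sigma n\eps^{-2}\log^5\ell)$ hyperedges and outputs a $(1+4\eps)$-spectral sparsifier with probability $1-\delta-O(\ell^3\gamma)$. It makes $O(\ell^3)$ calls to $\calA$ in total. Each update takes $\poly(n,1/\eps,\ell)$ time, plus $O(\log\ell)$ of these calls.
\end{theorem}
\begin{proof}
Abort if a substream or a block exceeds its size bound. Apply Theorem~\ref{thm:online}, then Lemma~\ref{lem:mr} with $k=O(\ell^3)$ to both structures, and take a union bound over the calls to $\calA$. The output is a $(1+\eps)$-spectral sparsifier of a $(1+2\eps)$-spectral sparsifier of $H$.
\end{proof}

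The reducer comes from the following result.

\begin{theorem}[Offline hypergraph sparsification {\cite[Theorem 1]{JLS23}}]\label{thm:offline}
For every constant $c$, a randomized polynomial-time algorithm computes, with probability at least $1-n^{-c}$, a $(1+\eta)$-spectral sparsifier with $O(n\eta^{-2}\log n\log r)$ hyperedges for any hypergraph of rank $r$ on $n$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Apply Theorem~\ref{thm:reduction} with $\eps/4$ in place of $\eps$, with $\sigma=O(\log n\log r)$, and with $\delta=1/\poly(m)$, so that $\log\ell=O(\log\log m)$. The three parts differ only in the reducer.

For (b), use Theorem~\ref{thm:offline}. Since $\ell\le\poly(n)$, we have $\ell^3\gamma\le1/\poly(n)$.

For (a), run that algorithm on its input $X$ with every random string, until it returns a correct output $\wt X$ of the required size. The existence of an $x$ with $|Q_{\wt X}(x)-Q_X(x)|>\eta Q_X(x)$ is a sentence in the existential theory of the reals, so correctness can be checked in exponential time \cite{Can88}. This gives $\gamma=0$, and $\delta$ may be chosen freely.

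For (c), use Lemma~\ref{lem:amplify}. It has $\gamma=1/\poly(m)$, and its $O(\ell^3)$ calls take $\sqrt m\cdot\poly(n)$ time over the whole stream.

The bit counts follow from the next remark.
\end{proof}

\begin{remark}[Bits of precision]\label{rem:bits}
Each stored hyperedge needs $O(r\log n+\log(\ell/\eps))$ bits.
\end{remark}
\begin{proof}
The vertices take $O(r\log n)$ bits. Round each weight to $O(\log(1/\eps))$ significant bits on insertion. After a call at level $i$ whose input $X$ has least weight $\mu$ and whose output has $j$ hyperedges, raise every output weight to at least $\eta_i\mu/j$, and round it to $O(\log(1/\eta_i))$ significant bits. The raise adds at most $\eta_i\mu\max_{e\in X}q_e(x)\le\eta_iQ_X(x)$ to the energy. So these errors are absorbed by shrinking each $\eta_i$ by a constant factor.

While all times are good, the inserted weights satisfy $1\le w_t/p_t\le\max\{U,\|K_{t-1}\|_2\}\le\poly(N)$. A stored weight is at most the energy of some $\chi_v$, hence at most $\poly(N)$. After $O(\log\ell)$ levels it is still at least $(\eps/N)^{O(\log\ell)}$. Its exponent and its significant digits therefore fit in $O(\log(\ell/\eps))$ bits.
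\end{proof}

\appendix
\section{Amplifying the Offline Algorithm}\label{app:amplify}
This appendix supplies the offline failure probability $1/\poly(m)$ discussed after Theorem~\ref{thm:hyper}. We test a random sample on at most $\sqrt m$ vectors, and show that a bad sample is very unlikely to pass. The test vectors come from the perceptron covering argument (see \cite{Zha02}), in the norm used by \cite{LZ26}.

We use two more published facts. First, \cite[Theorem 4]{JLS23}, run with deterministically computed leverage scores, gives the following in polynomial time. For each hyperedge $e$ of a hypergraph $X$, it finds a distribution $z_e$ of full support on the pairs in $e$, such that
\[
W=\sum_{e\in X}w(e)\sum_{f\subseteq e}z_e(f)b_fb_f^\top\qquad\text{and}\qquad\tau_e=w(e)\max_{f\subseteq e}b_f^\top W^{+}b_f
\]
satisfy $\sum_e\tau_e=O(n)$. Second, Talagrand's inequality \cite[Theorem 7.12]{BLM13} states that a convex $\kappa$-Lipschitz function of independent $[0,1]$-valued variables exceeds its median by more than $u$ with probability at most $2e^{-u^2/(4\kappa^2)}$.

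\begin{lemma}\label{lem:amplify}
Let $c$ be a constant, and let $\log m\le\poly(n)$. For accuracies $\eta\ge1/\poly(n)$, there is an $(O(\log n\log r),m^{-c})$-reducer that runs in time $\sqrt m\cdot\poly(n)$.
\end{lemma}
\begin{proof}
If $m<n^4$, use Theorem~\ref{thm:offline}. Otherwise let $k=\lfloor\ln m/(4\ln n)\rfloor\ge1$ and $\alpha=k^{-1/2}$. Let the input $X$ have $M\le\poly(n)$ hyperedges, and compute $W$ and $\tau$ as above. We have $x^\top Wx\le Q_X(x)$, and both sides vanish on the same subspace. We work in its orthogonal complement, where $W$ is invertible.

\medskip\noindent\emph{The sample.}
Let $\rho'=C'\eta^{-2}\log n\log r$ for a large constant $C'$. Keep all hyperedges with $\tau_e>1/(4\rho')$, of which there are $O(\rho'n)$. Call the others light, and keep each independently with probability $1/4$, quadrupling its weight. Let $\wt X$ be the result, and let $\Delta=Q_{\wt X}-Q_X$. By Theorem~\ref{thm:jls}, with probability at least $0.9$ we have $|\Delta|\le\eta Q_X$ everywhere. By Markov's inequality, with probability at least $1/4$ at most $M/3$ light hyperedges are kept.

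\medskip\noindent\emph{The test vectors.}
For each pair $f$ inside a hyperedge, let $u_f=W^{-1}b_f/(b_f^\top W^{-1}b_f)^{1/2}$. These are unit vectors for the inner product $\langle x,y\rangle_W=x^\top Wy$. The norm $\|x\|_*=\max_f|\langle u_f,x\rangle_W|$ satisfies $w(e)q_e(x)\le\tau_e\|x\|_*^2$.

Let $\calZ$ be the set of sums of at most $k$ vectors of the form $\pm\alpha u_f$, so that $|\calZ|\le n^{2k}\le\sqrt m$. Every $x$ with $Q_X(x)\le1$ has some $z\in\calZ$ with $\|x-z\|_*\le\alpha$. To see this, start from $z=0$, where $\|x-z\|_W^2\le1$. While $\|x-z\|_*>\alpha$, adding a suitable $\pm\alpha u_f$ to $z$ lowers $\|x-z\|_W^2$ by more than $\alpha^2=1/k$.

For $z\in\calZ$, use deterministic convex programming to find $x_z$ that minimizes $Q_X$, up to additive error $1$, subject to $\|x_z-z\|_*\le\alpha$. Then every $x$ with $Q_X(x)\le1$ has a test vector $x'=x_z$, not depending on the sample, with $Q_X(x')\le2$ and $\|x-x'\|_*\le2\alpha$.

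Accept $\wt X$ if it has at most $M/3$ light hyperedges and $|\Delta(x_z)|\le\eta Q_X(x_z)$ for all $z\in\calZ$. The test vectors are generated one at a time, and the test takes $\sqrt m\cdot\poly(n)$ time. A sample is accepted with probability at least $0.15$.

\medskip\noindent\emph{Soundness.}
The quantity $\Gamma=\sup_{Q_X(x)\le1}|\Delta(x)-\Delta(x')|$ is a convex function of the indicators of the light hyperedges. Its median is at most $3\eta$. Since $\sqrt{q_e}$ is a seminorm, its squared Lipschitz constant is at most the supremum over $x$ of
\[
16\sum_{e\text{ light}}w(e)^2\big(q_e(x)-q_e(x')\big)^2\le16\sum_{e\text{ light}}\tau_e(2\alpha)^2\cdot2w(e)\big(q_e(x)+q_e(x')\big)\le\frac{96}{k\rho'}.
\]
By Talagrand's inequality, $\Pr[\Gamma>4\eta]\le2\exp(-\eta^2k\rho'/384)\le m^{-c-2}$ when $C'$ is large. An accepted sample with $\Gamma\le4\eta$ has $|\Delta(x)|\le6\eta$ whenever $Q_X(x)\le1$, so it is a $(1+6\eta)$-spectral sparsifier.

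Draw $O(\log m)$ samples and return the first one that is accepted. With probability at least $1-m^{-c}$, there is one and it is correct. After rescaling $\eta$, it has at most $M/3+C''n\eta^{-2}\log n\log r$ hyperedges for a constant $C''$. With $\sigma=3C''\log n\log r$, this is at most $\sigma n/\eta^2$ whenever $M\le2\sigma n/\eta^2$.
\end{proof}

\end{document}
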